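\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\KNU}{J^{\mathrm{KNU}}}
\newcommand{\GGK}{J^{\mathrm{GGK}}}
\newcommand{\GGKi}{J^{\mathrm{GGK},0}}

\title[Two N\'eron models as one quotient]{The Green--Griffiths--Kerr and log N\'eron models\\ as one quotient space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14D07}
\keywords{N\'eron model; admissible normal function; nilpotent orbit; strong topology}

\begin{document}

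\begin{abstract}
Hayama proved that the N\'eron model of Green, Griffiths and Kerr over a disk is homeomorphic to the log N\'eron model of Kato, Nakayama and Usui.
We give a short proof: both are quotients of one explicit space by the same equivalence relation.
The topologies are compared by a winding number argument.
\end{abstract}
\maketitle

\section{Introduction}
Consider a polarized variation of Hodge structure of weight $-1$ on the punctured disk $\Delta^*$, with unipotent monodromy $T$, and let $J\to\Delta^*$ be its family of intermediate Jacobians.
There are two ways to add a fiber over $0$ so that admissible normal functions extend to sections.
Green, Griffiths and Kerr \cite{GGK} start from a vector bundle with a slit, denoted by $W$.
They divide it by the integral local system and glue translates of the quotient to obtain $\GGK$.
Kato, Nakayama and Usui \cite{KNU1} obtain $\KNU$ by pulling back a space of mixed nilpotent orbits along the extended period map of \cite{KU}.
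The relation between the two was left open in \cite{KNU1} and settled by Hayama \cite{H}.
We give a new proof of his theorem.

\begin{thm}[Theorem \ref{main}]
The identity of $J$ extends to a homeomorphism $\GGK\to\KNU$ over $\Delta$.
\end{thm}

The proof in \cite{H} first establishes a torsor property for mixed nilpotent orbits, using the properness theorem of \cite{KU}.
It then constructs a map in each direction by lifting normal functions, checks that neither depends on the choices made, and compares neighborhood bases in local slices.
Kato, Nakayama and Usui also point out that their connected N\'eron model is Zucker's space with slits, and describe their models by the functors they represent (\cite[\S\S 8, 12]{KNU1}, \cite[\S 6]{KNU2}).
That description rests on their moduli theorem, which is proved with $\mathrm{SL}(2)$-orbits.

Our argument is as follows.
Give the group
$$A:=\{a\in H_\QQ\mid (T-I)a\in H_\ZZ\}$$
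the discrete topology.
An element $a\in A$ determines both a flat normal function $\nu_a$ and a cone $\sigma_a$ of the fan defining $\KNU$.
This yields two explicit maps
$$\GGK\xleftarrow{\ \rho\ }A\times W\xrightarrow{\ \kappa\ }\KNU .$$
We show that they have the same fibers (Section \ref{sec-bij}) and that both are quotient maps (Section \ref{sec-homeo}).
The one analytic step is Lemma \ref{key}.
It takes the place of the torsor theorems, and it comes down to the fact that $t^m$ has no single-valued logarithm around $t=0$ unless $m=0$.
From asymptotic Hodge theory, the comparison uses only Schmid's one-variable theorems for pure variations.

The functions $\nu_a$ are well known.
Saito uses them to reduce the gluing in $\GGK$ to torsion normal functions (\cite[\S\S 2.9, 2.11]{Sa1}, see also \cite[\S 1.1]{Sa2}), and we borrow that idea.
The transversality computation (\ref{Ka}) is essentially \cite[Proposition 3.5]{H}; we include its proof.
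From \cite{H} we assume only the descriptions of the two topological spaces.

\section{Preliminary}
This section fixes coordinates and recalls the two spaces, following \cite[\S 2]{H}.

\subsection{Families of intermediate Jacobians}
Let $H_\ZZ$ be the lattice of the variation, $N=\log T$ and $\Gamma=T^{\ZZ}$.
Let $D\subset\check D$ be the period domain and its compact dual.
The group $\Gamma$ acts properly discontinuously on $D$ \cite{G}.
We write $l(s)$ for a branch of $(2\pi i)^{-1}\log s$.
Lift the period map to a map $\tilde\phi$ on the upper half plane with $\tilde\phi(z+1)=T\tilde\phi(z)$, and put
$$F_s:=e^{-l(s)N}\tilde\phi(l(s))\in\check D .$$
A pair $(N,F)$ \emph{generates a nilpotent orbit} if $NF^p\subset F^{p-1}$ for all $p$ and $e^{zN}F\in D$ for $\operatorname{Im}z\gg0$.
We use the following results of Schmid \cite[(4.9), (6.16)]{Sc}.
\begin{itemize}
\item The map $s\mapsto F_s$ extends holomorphically to $\Delta$, and $(N,F_0)$ generates a nilpotent orbit.
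\item $F_0$ is the Hodge filtration of a mixed Hodge structure on which $N$ is a morphism of type $(-1,-1)$.
\end{itemize}
Such morphisms are strict, so for $v\in H_\CC$ we have
\begin{equation}\label{strict}
Nv\in F_0^{-1}\iff v\in F_0^0+\Ker N .
\end{equation}

In these coordinates the Deligne extension is the trivial bundle $\Delta\times H_\CC$ with filtration $F_s$ and connection $\nabla=d+N\,dl(s)$.
Its multivalued flat sections are $e^{-l(s)N}h$ with $h\in H_\CC$.
Define a holomorphic vector bundle on $\Delta$ and a subset of it by
\begin{align*}
V&:=\{(s,v)\mid s\in\Delta,\ v\in H_\CC/F_s^0\},\\
W&:=\{(s,v)\in V\mid Nv\in F_0^{-1}\text{ if }s=0\}.
\end{align*}
By (\ref{strict}), the fiber $W_0$ is the image of $\Ker N$.
Let $L_s\subset W_s$ be the image of $e^{-l(s)N}H_\ZZ$ if $s\ne0$, and of $H_\ZZ\cap\Ker N$ if $s=0$.
Then $J_s=W_s/L_s$ for $s\neq0$.

Let $S$ be a subset of an analytic space $M$.
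By a \emph{holomorphic map} $X\to S$ we mean a holomorphic map $X\to M$ with image in $S$.
The \emph{strong topology} of $S$ in $M$ is the finest topology making all holomorphic maps from analytic spaces to $S$ continuous \cite[\S 3.1]{KU}.
It is enough to test with normal spaces $X$, because the normalization of $X_{\mathrm{red}}$ maps onto $X$ by a closed map \cite[Chapter 8]{GR}.
Hence:
\begin{equation}\label{test}
\parbox{0.84\textwidth}{A map $S\to S'$ is continuous for the strong topologies if its composite with every holomorphic map $X\to S$, with $X$ normal, is holomorphic.}
\end{equation}
We give $W$ the strong topology in $V$.

\subsection{Normal functions and N\'eron models}
The \emph{identity component} is $\GGKi:=\bigsqcup_{s\in\Delta} W_s/L_s$ with the quotient topology from $W$.
We write $[v]$ for the class of $v\in W_s$.

Let $U\subset\Delta$ be open.
A holomorphic section of $J$ over $U\setminus\{0\}$ is \emph{horizontal} if its local liftings $\tilde\mu$ to $H_\CC$ satisfy
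$$2\pi i\,s\,\tilde\mu'(s)+N\tilde\mu(s)\in F_s^{-1}.$$
A horizontal section $\mu$ is a \emph{normal function} (NF) on $U$ if it has a holomorphic lifting near every point of $U$.
If $0\in U$, letting $s\to0$ gives $N\tilde\mu(0)\in F_0^{-1}$.
So $\tilde\mu$ defines a local section of $W$, and $\mu$ defines a section of $\GGKi$ over $U$.

A horizontal section $\nu$ is an \emph{admissible normal function} (ANF) on $U$ if either $0\notin U$, or its multivalued liftings $\tilde\nu$ to $V$ near $0$ satisfy two conditions.
First, $\tilde\nu$ is bounded on sectors by a power of $|l(s)|$.
Second, its \emph{variation} lies in $(T-I)H_\QQ$.
Here the variation is the element $h\in H_\ZZ$ such that $\tilde\nu(z-1)-\tilde\nu(z)=e^{-zN}h$, where $z=l(s)$.
For an ANF $\nu$ near $0$,
\begin{equation}\label{NF}
\nu\text{ is an NF}\iff h\in(T-I)H_\ZZ .
\end{equation}
Indeed, adding $e^{-zN}b$ to $\tilde\nu$, with $b\in H_\ZZ$, adds $(T-I)b$ to $h$; and a single-valued lifting of logarithmic growth has a removable singularity.

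\begin{dfn}[{\cite[II.B]{GGK}, \cite[\S 2.3]{H}}]\label{defGGK}
The group $\GGK_s$ is the direct sum of $\GGKi_s$ and the group of germs $[\nu]_s$ of ANFs at $s$, modulo the relations $[\mu]_s=\mu(s)$ for NFs $\mu$.
The \emph{N\'eron model} is $\GGK:=\bigsqcup_s\GGK_s$ with the topology generated by the sets
$$S+\nu:=\{x+[\nu]_s\mid s\in U,\ x\in S\cap\GGKi_s\},$$
where $\nu$ is an ANF on $U$ and $S$ is open in $\GGKi$.
\end{dfn}

For $s\ne0$ we have $\GGK_s=J_s$ and $[\nu]_s=\nu(s)$.
Our $x+[\nu]_s$ is written $(-x,[\nu]_s)$ in \cite{H}.
The sign does not affect the topology, since $-1$ is a homeomorphism of $\GGKi$.

\subsection{Log N\'eron models}
If $N=0$, the variation extends over $\Delta$, every ANF is an NF, and the fans below are trivial.
Both models are then the family of intermediate Jacobians of the extended variation, and there is nothing to prove.
\emph{From now on, $N\neq0$.}

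Let $H'_\ZZ=H_\ZZ\oplus\ZZ\varepsilon$, with $H_\ZZ$ in weight $-1$ and $\varepsilon$ in weight $0$.
Let $D'\subset\check D'$ be the corresponding spaces of Hodge filtrations on $H'_\CC$.
A point of $\check D'$ is a pair $(F,v)$ with $F\in\check D$ and $v\in H_\CC/F^0$.
It stands for the filtration equal to $F^p$ for $p>0$ and to $F^p+\CC(\varepsilon+v)$ for $p\le0$.
The projection $\Gr(F,v)=F$ makes $\check D'$ a vector bundle over $\check D$, and $D'=\Gr^{-1}(D)$.

Extend $N$ and $T$ by $N\varepsilon=0$ and $T\varepsilon=\varepsilon$.
For $x\in H_\CC$, let $g_x$ be the automorphism of $H'_\CC$ which is the identity on $H_\CC$ and sends $\varepsilon$ to $\varepsilon+x$.
Then
$$g_x(F,v)=(F,v+x),\qquad e^{wN}(F,v)=(e^{wN}F,e^{wN}v).$$
For $a\in A$ put $N_a:=g_aNg_a^{-1}$.
It restricts to $N$ on $H_\CC$, and $N_a\varepsilon=-Na$.
Since $A=-A$, the group and the fan of \cite{KNU1} are
$$\Gamma'=\{g_bT^n\mid b\in H_\ZZ,\ n\in\ZZ\},\qquad
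\Sigma'=\{\{0\}\}\cup\{\sigma_a:=\RR_{\ge0}N_a\mid a\in A\}.$$
Note that $e^{N_a}=g_{a-Ta}T\in\Gamma'$.

The set $D'_{\Sigma'}$ consists of $D'$ and of the pairs $(\sigma_a,e^{\CC N_a}F')$ such that $(N_a,F')$ generates a nilpotent orbit, in the sense above with $D'$ in place of $D$.
(In the mixed case one also requires a relative monodromy filtration.
It exists for every $N_a$, because $g_a$ preserves the weight filtration and conjugates the split operator $N$ to $N_a$.)
Let $E_a\subset\CC\times\check D'$ be the set of $(q,F')$ such that $e^{l(q)N_a}F'\in D'$ if $q\ne0$, and $(N_a,F')$ generates a nilpotent orbit if $q=0$.
Define
$$p_a:E_a\to\Gamma'\backslash D'_{\Sigma'},\qquad
p_a(q,F')=\begin{cases}\Gamma'\cdot e^{l(q)N_a}F'&\text{if }q\ne0,\\
\Gamma'\cdot(\sigma_a,e^{\CC N_a}F')&\text{if }q=0.\end{cases}$$
The images of these maps cover $\Gamma'\backslash D'_{\Sigma'}$, and the formula shows that
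\begin{equation}\label{inv}
p_a(e^{-2\pi iw}q,\,e^{wN_a}F')=p_a(q,F')\qquad(w\in\CC).
\end{equation}
The same definitions for $N$, $\Gamma$ and $\Sigma=\{\{0\},\RR_{\geq0}N\}$ give $E\subset\CC\times\check D$ and $p:E\to\Gamma\backslash D_\Sigma$.
The extended period map is $\phi(s)=p(s,F_s)$.

\begin{dfn}[{\cite{KNU1}, \cite[\S 2.5]{H}}]\label{defKNU}
The underlying space of the \emph{log N\'eron model} is the set
$$\KNU=\{(s,y)\in\Delta\times\Gamma'\backslash D'_{\Sigma'}\mid\Gr(y)=\phi(s)\}$$
with the following topology.
Give
$$K_a:=\{(s,q,F')\in\Delta\times E_a\mid p(q,\Gr F')=\phi(s)\}$$
the strong topology in $\Delta\times\CC\times\check D'$, and put $\pi_a(s,q,F'):=(s,p_a(q,F'))$.
A subset of $\KNU$ is open if and only if its inverse image under every $\pi_a:K_a\to\KNU$ is open.
\end{dfn}

\begin{rem}
The cone $\{0\}$ imposes no further condition, since its chart $D'$ is the locus $q=1$ in any $E_a$.
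The structure theorems of \cite{KU,KNU2} make this space a logarithmic manifold and a fiber product in the category $\mathcal B(\log)$.
Like the proof in \cite{H}, ours starts from the description above of its topology.
We make no further use of those theorems.
\end{rem}

\section{The relationship between $K_a$ and $W$}
In this section we retract each $K_a$ onto a copy of $W$.

\begin{lem}\label{free}
The group $\Gamma$ acts freely on $D$.
For each $s\in\Delta$, the map $w\mapsto e^{wN}F_s$ is an isomorphism from $\CC$ onto a locally closed submanifold of $\check D$.
\end{lem}
\begin{proof}
The stabilizers in $\Gamma\cong\ZZ$ of points of $D$ are finite, hence trivial.
The orbit $e^{\CC N}F_s$ meets $D$, so $T$ does not fix $F_s$.
The stabilizer of $F_s$ under the algebraic action $w\mapsto e^{wN}$ is therefore a proper algebraic subgroup of $\CC$, and so it is zero.
An orbit map with trivial stabilizer, for an action of a complex algebraic group, is a locally closed embedding.
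\end{proof}

Put $P:=\{(s,q,F)\in\Delta\times E\mid p(q,F)=\phi(s)\}\subset\Delta\times\CC\times\check D$.
On $P$ we have $s=0$ if and only if $q=0$.

\begin{lem}\label{key}
For each $(s,q,F)\in P$ there is a unique $w\in\CC$ such that
\begin{equation}\label{w}
q=e^{2\pi iw}s,\qquad e^{wN}F=F_s .
\end{equation}
For every holomorphic map $X\to P$ with $X$ normal, $w$ is a holomorphic function on $X$.
\end{lem}
\begin{proof}
Uniqueness follows from Lemma \ref{free}.
If $s=0$, then $p(0,F)=\phi(0)$ says that $F\in e^{\CC N}F_0$, so $w$ exists.
If $s\ne0$, then $e^{l(q)N}F=T^ne^{l(s)N}F_s$ for some $n\in\ZZ$, and we take
$$w=l(q)-l(s)-n .$$

For the second assertion we may assume that $X$ is connected, hence irreducible.
If $s$ vanishes identically on $X$, then $w$ is holomorphic by Lemma \ref{free} applied to $F_0$.
Otherwise $Y:=\{s=0\}=\{q=0\}$ is a hypersurface in $X$, possibly empty.
On $X\setminus Y$ choose local branches of $l(q)$ and $l(s)$.
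Since $D\to\Gamma\backslash D$ is a covering, $n$ is locally constant.
Thus $w$ is holomorphic on $X\setminus Y$.

Around a point of $Y$ where $X$ and the reduced space $Y$ are smooth, take a polydisk in which $Y$ is a coordinate hyperplane $t=0$.
There $q/s=t^me^{2\pi iu}$ with $m\in\ZZ$ and $u$ holomorphic.
By (\ref{w}),
$$t^m=e^{2\pi i(w-u)}\qquad(t\neq0).$$
So $t^m$ has a single-valued holomorphic logarithm.
This forces $m=0$, and then $w-u$ is constant on $\{t\ne0\}$.
Hence $w|_{X\setminus Y}$ extends holomorphically across all such points of $Y$.
The remaining points of $Y$ form an analytic set of codimension at least two in the normal space $X$.
By Riemann's extension theorem \cite[Chapter 7]{GR}, the function extends across them too.
The extension satisfies (\ref{w}) by continuity, so it equals $w$ by uniqueness.
\end{proof}

We now define
$$\iota_a(s,v):=(s,s,g_a(F_s,v))\in\Delta\times\CC\times\check D'\qquad\text{for }(s,v)\in W.$$

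\begin{prop}\label{retract}
This is a continuous map $\iota_a:W\to K_a$, and there is a continuous map $r_a:K_a\to W$ such that $\pi_a\circ\iota_a\circ r_a=\pi_a$.
\end{prop}
\begin{proof}
Conjugating by $g_a$, we see that $g_a(F,v)$ satisfies transversality for $N_a$ if and only if $(F,v)$ does so for $N$.
Since $N(\varepsilon+v)=Nv$, this means that $NF^p\subset F^{p-1}$ for all $p$ and $Nv\in F^{-1}$.
The other conditions defining $E_a$ do not involve $v$, because $D'=\Gr^{-1}(D)$.
Therefore
\begin{equation}\label{Ka}
K_a=\{(s,q,g_a(F,v))\mid(s,q,F)\in P,\text{ and }Nv\in F^{-1}\text{ if }s=0\}.
\end{equation}
In particular $\iota_a(W)\subset K_a$.
With $w$ as in (\ref{w}), put
$$r_a(s,q,g_a(F,v)):=(s,e^{wN}v).$$
This point lies in $W$, since $e^{wN}$ carries $F$ to $F_s$ and commutes with $N$.
Both maps are continuous by (\ref{test}): for $\iota_a$ this is clear, and for $r_a$ it follows from Lemma \ref{key}.
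Finally, $\iota_a\circ r_a$ sends $(s,q,F')$ to $(s,e^{-2\pi iw}q,e^{wN_a}F')$.
The last assertion is therefore (\ref{inv}).
\end{proof}

\section{A bijection}\label{sec-bij}
For $a\in A$, the flat section $e^{-l(s)N}a$ has logarithmic growth and variation $(T-I)a\in H_\ZZ$.
It therefore defines an ANF $\nu_a$ on $\Delta$.
The map $a\mapsto\nu_a$ is additive and vanishes on $H_\ZZ$.
We define two maps over $\Delta$:
\begin{align*}
\rho&:A\times W\to\GGK,&\rho(a,s,v)&:=[v]+[\nu_a]_s,\\
\kappa&:A\times W\to\KNU,&\kappa(a,s,v)&:=\pi_a(\iota_a(s,v)).
\end{align*}

\begin{prop}\label{fibers}
The maps $\rho$ and $\kappa$ are surjective and have the same fibers.
\end{prop}
\begin{proof}
The images of the $\pi_a$ cover $\KNU$, so $\kappa$ is surjective by Proposition \ref{retract}.
Over $\Delta^*$ the surjectivity of $\rho$ is clear.
An ANF $\nu$ near $0$ has variation $(T-I)a$ for some $a\in A$, and then $\mu=\nu-\nu_a$ is an NF by (\ref{NF}).
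So $x+[\nu]_0=(x+\mu(0))+[\nu_a]_0$ lies in the image of $\rho$.

It remains to compare two points $(a,s,v)$ and $(a',s,v')$ over the same $s$.

\emph{The case $s\ne0$.}
Put $z=l(s)$.
Then $\kappa(a,s,v)$ is given by the $\Gamma'$-orbit of
$$e^{zN_a}g_a(F_s,v)=g_ae^{zN}(F_s,v)=(\tilde\phi(z),\,e^{zN}v+a).$$
By Lemma \ref{free}, the only elements of $\Gamma'$ preserving $\Gr^{-1}(\tilde\phi(z))$ are the $g_b$ with $b\in H_\ZZ$.
So the two points have the same image under $\kappa$ if and only if $e^{zN}v+a\equiv e^{zN}v'+a'$ modulo $H_\ZZ$.
After applying $e^{-zN}$, this reads $[v]+\nu_a(s)=[v']+\nu_{a'}(s)$, which is equality under $\rho$.

\emph{The case $s=0$.}
Put $C:=(a-a'+H_\ZZ)\cap\Ker N$.
We show that, for either map, the two images agree if and only if
\begin{equation}\label{rel}
v'=v+c\quad\text{in }H_\CC/F_0^0\quad\text{for some }c\in C .
\end{equation}

The images under $\rho$ agree if and only if $\nu_{a-a'}$ is an NF with value $[v'-v]$ at $0$.
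By (\ref{NF}) and the equality $\Ker(T-I)=\Ker N$, it is an NF if and only if $C\neq\emptyset$.
In that case each $c\in C$ is a constant lifting of $\nu_{a-a'}$, so the value at $0$ is $[c]$.
As $C$ is a coset of $H_\ZZ\cap\Ker N$, we obtain (\ref{rel}).

The point $\kappa(a,0,v)$ is given by the $\Gamma'$-orbit of
$$Z(a,v):=(\sigma_a,\,e^{\CC N_a}(F_0,v+a)).$$
Every element of $\Gamma'$ has the form $g_be^{nN_a}$ with $b\in H_\ZZ$ and $n\in\ZZ$, and this element sends $Z(a,v)$ to $Z(a+b,v)$.
The cones of $Z(a+b,v)$ and $Z(a',v')$ are equal if and only if $N(a+b-a')=0$.
By Lemma \ref{free}, each of the two orbits has exactly one point over $F_0$.
So, when the cones are equal, the orbits are equal if and only if $v+a+b=v'+a'$.
This is (\ref{rel}) with $c=a+b-a'$.
\end{proof}

Hence there is a unique bijection $\alpha:\GGK\to\KNU$ over $\Delta$ with $\alpha\circ\rho=\kappa$.
Taking $a=0$, we see that it sends $[v]\in J_s$ to the class of the extension $e^{l(s)N}(F_s,v)$.
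This is Carlson's identification \cite{C} of $J$ with $\KNU|_{\Delta^*}$.

\section{A homeomorphism}\label{sec-homeo}
\begin{thm}\label{main}
The bijection $\alpha:\GGK\to\KNU$ is a homeomorphism.
\end{thm}
\begin{proof}
By Proposition \ref{fibers}, it suffices to show that $\kappa$ and $\rho$ are quotient maps.

Write $\kappa_a=\kappa(a,\cdot)$.
By Proposition \ref{retract}, we have $\kappa_a=\pi_a\circ\iota_a$ and $\pi_a=\kappa_a\circ r_a$ with $\iota_a$ and $r_a$ continuous.
So for $O\subset\KNU$, the set $\kappa_a^{-1}(O)$ is open if and only if $\pi_a^{-1}(O)$ is open.
By Definition \ref{defKNU}, $\kappa$ is a quotient map.

The map $\rho$ is the quotient map $A\times W\to A\times\GGKi$ followed by the maps
$$\tau_a:\GGKi\to\GGK,\qquad x\mapsto x+[\nu_a]_s\quad(x\in\GGKi_s).$$
These are jointly surjective, and they are open by Definition \ref{defGGK}.
It remains to see that they are continuous.
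Suppose that $x$ lies over $s$ and $\tau_a(x)\in S+\nu$.
Then $\mu:=\nu_a-\nu$ is an NF on a small disk $U$ around $s$, with a holomorphic lifting $\tilde\mu$.
Over $U$ we have $\tau_a^{-1}(S+\nu)=S-\mu$.
Translation by $\tilde\mu$ is a biholomorphism of $V|_U$ which maps $W|_U$ onto itself.
It is therefore a homeomorphism of $W|_U$, and it descends to a homeomorphism of $\GGKi|_U$.
Thus $(S-\mu)|_U$ is an open neighborhood of $x$ contained in $\tau_a^{-1}(S+\nu)$.
So $\tau_a$ is continuous, and $\rho$ is a quotient map.
\end{proof}

\begin{rem}
The map $\alpha$ coincides with the one in \cite[\S 4.1]{H}.
Indeed, $\nu_a$ has monodromy logarithm $N_a$ and limit filtration $(F_0,a)$, so the formula given there sends $[v]+[\nu_a]_0$ to the class of $Z(a,v)$.
\end{rem}

\end{document}
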